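\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ta}{\mathfrak{a}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pv}[1]{|\!|\!|#1|\!|\!|}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Optimal stability criteria for rough systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine, up to a constant factor, how much rough noise a stationary solution tolerates when one knows only the drift, the solution and size bounds for the noise term. The threshold is the stability radius of the linearized drift, which is positive exactly when this linearization has a negative Lyapunov exponent. The result holds for every roughness, for the equation and for its Euler scheme with any step size, and without global conditions on the drift. It improves the criteria of Duc, Hong and Cong. An example with Brownian noise shows that the radius cannot be replaced by the Lyapunov exponent.
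\end{abstract}

\section{Introduction}

We study the local stability of a stationary solution $\ta_t$ of the rough differential equation
\begin{equation}\label{RDE}
dy=f(y)\,dt+g(y)\,d\bx,\qquad y\in\R^d,
\end{equation}
and of its Euler scheme with step size $\Delta$. The driver $\bx$ is a random $p$-rough path over $\R^m$ with stationary ergodic increments.

Local stability of the trivial solution was proved in \cite{GS} for a diffusion that is flat at the origin. For H\"older exponents above $1/4$, Ghani Varzaneh and Riedel \cite{GR} showed that a stationary solution is exponentially stable if the linearization of the whole equation has a negative top Lyapunov exponent. Computing that exponent requires knowing $g$. Duc, Hong and Cong \cite{DHC} looked instead for criteria that use only $f$, the trajectory $\ta$, and bounds for $g$ and $\bx$. Their guiding statement \cite[Theorem 1.1]{DHC} is that exponential stability of
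\begin{equation}\label{lin}
\dot\xi_t=A_t\xi_t,\qquad A_t:=Df(\ta_t),
\end{equation}
passes to \eqref{RDE} when the noise term satisfies a smallness criterion. The criteria they prove \cite[Theorems 4.5 and 5.5]{DHC} require the stronger condition $\E\max_{|h|=1}\langle h,A_0h\rangle<0$, which can fail even for a constant stable matrix. They also require a H\"older exponent above $1/3$, global growth conditions on $f$ and, for the scheme, a globally Lipschitz drift. The later paper \cite{Duc} treats superlinear drifts through a tamed scheme and studies its convergence and attractors.

Our criterion is necessary and sufficient up to a constant factor. Let $\sigma$ bound $g$ and its derivatives as in $(\mathbf H_g)$ below. Call a positive integrable stationary process $v_t\ge |f(\ta_t)|+\|A_t\|$ a \emph{clock}. The noise term has \emph{strength at most} $\lambda$ if its $p$-variation satisfies
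\[
\sigma\pv{\bx}_{[s,t]}\le\lambda\Big(1+\int_s^t v\Big)\qquad\text{for all }s<t.
\]
For the scheme a one-step bound is added (Definition \ref{defclock}). The stopping times used in \cite{DHC} provide such clocks (Lemma \ref{clock}). The \emph{stability radius} $r$ is the supremum of the $\eps$ for which the differential inclusion $|\dot\xi_t-A_t\xi_t|\le\eps v_t|\xi_t|$ has a negative growth rate. It is determined by $f$, $\ta$ and $v$.

\begin{theorem}[Main results]\label{main}
Let $p\ge1$. Consider \eqref{RDE}, or its Euler scheme with any step size, under the assumptions $(\mathbf H_X)$, $(\mathbf H_g)$, $(\mathbf H_f)$ of Section \ref{secRDE}. There is a constant $K=K(p,m,d)$ such that the following hold for every clock.
\begin{itemize}
\item[(i)] $r>0$ if and only if \eqref{lin} has a negative top Lyapunov exponent.
\item[(ii)] If the noise term has strength at most $\lambda<r/K$, then $\ta$ is almost surely exponentially stable.
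\item[(iii)] In the situation of (ii), one can add $2d^2+d$ components to $g$ and $\bx$, keeping the bound $\sigma$, so that the noise is still stationary and ergodic, its strength is at most $Kr$, and $\ta$ is still a stationary solution, but now has a positive top Lyapunov exponent.
\end{itemize}
\end{theorem}

Thus no criterion based on $f$, $\ta$ and the strength of the noise improves on (ii) by more than a constant factor. Criteria of the form given in \cite{DHC} follow from the simplest lower bound for $r$ (Corollary \ref{lognorm}). That the scheme needs no global Lipschitz condition confirms an expectation in \cite[Remark 5.6(1)]{DHC}. Part (iii) is a worst-case statement: the added noise depends on the original one, and a particular noise may be tolerated at a higher strength. As in \cite{DHC}, the existence of $\ta$ is assumed.

The proof does not use a Doss--Sussmann transformation. On each interval on which the clock advances by a fixed amount, a sewing argument in the style of Davie \cite{Davie} bounds the effect of the noise on the difference of two solutions. Spreading this effect over the interval produces an exact solution of the differential inclusion. For (iii) we reverse the construction and realize a bounded perturbation by vector fields whose combined effect vanishes along $\ta$. Stability radii come from control theory \cite{HP}; for their description by Lyapunov exponents see \cite{CK}.

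One might hope for a threshold that depends only on $f$, the noise, the moments of $\ta$ and the exponent of \eqref{lin}. There is no such threshold.

\begin{theorem}\label{counter}
There are a smooth dissipative drift $f$ on $\R^3$, satisfying the growth conditions of \cite[Theorem 4.5]{DHC}, and $g\in C_b^\infty$ with the following property. For a planar Brownian motion $W$, the equations $dy=f(y)dt+\eps g(y)\circ dW$ have stationary solutions $\ta^\eps$, bounded in every $L^q$, $q<\infty$, as $\eps\to0$, along which the top exponent of \eqref{lin} tends to $-1$. Yet for all small $\eps>0$, $\ta^\eps$ is almost surely not Lyapunov stable.
\end{theorem}

The mechanism is the gap between Lyapunov and central exponents, known from the work of Vinograd and Millionshchikov \cite{Mil}. Here it is created by metastability.

Section \ref{secRDE} contains the assumptions and local estimates, and Section \ref{secstop} the construction of clocks. Parts (i) and (ii) of Theorem \ref{main} are proved in Section \ref{secstab}. Part (iii) and Theorem \ref{counter} are proved in Section \ref{secopt}. The rough path computations are in the appendix.

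\section{Rough differential equations, local estimates}\label{secRDE}

We treat both kinds of time together. Let $\T=\R$ if $\Delta=0$ and $\T=\Delta\mathbb Z$ if $\Delta>0$. Intervals and partitions are taken in $\T$, and $t^-:=t-\Delta$. For $\Delta>0$ we use the conventions
\[
\int_s^tF:=\Delta\sum_{s\le u<t}F_u,\qquad \dot\xi_t:=\frac{\xi_{t+\Delta}-\xi_t}{\Delta},
\]
also in \eqref{lin}. Put $N=\lfloor p\rfloor$ and $\vartheta=(N+1)/p\in(1,1+1/p]$. Constants $C$ depend only on $p,m,d$ and may change from line to line.

\medskip
$(\mathbf H_X)$ $(\Omega,\mathcal F,\bP,(\theta_t)_{t\in\T})$ is an ergodic metric dynamical system on a standard probability space. The noise $\bx=(\bx^\alpha_{s,t})$, indexed by words $\alpha$ in $\{1,\dots,m\}$ of length at most $N$, satisfies Chen's relation and $\bx_{s,t}\circ\theta_u=\bx_{s+u,t+u}$. With $\|\bx_{s,t}\|:=\max_{1\le|\alpha|\le N}|\bx^\alpha_{s,t}|^{1/|\alpha|}$,
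\[
\pv{\bx}_{[s,t]}^p:=\sup_{s=t_0<\dots<t_n=t}\sum_i\|\bx_{t_i,t_{i+1}}\|^p<\infty .
\]
The noise is continuous if $\Delta=0$, and weakly geometric if $N\ge3$.

\medskip
$(\mathbf H_g)$ The columns $g_i$ of $g$ are of class $C^{N+1}$, and for some $\sigma>0$ and $\varrho\ge1$,
\[
\|D^jg_i\|_\infty\le\sigma\varrho^{1-j},\qquad 0\le j\le N+1.
\]

Fractional Brownian motion with $H>1/4$ satisfies $(\mathbf H_X)$; see \cite{BRS} for the cocycle property. In $(\mathbf H_g)$ one may take $\varrho=1$ and $\sigma=\|g\|_{C_b^{N+1}}$. Our criteria do not involve $\varrho$, so $g$ itself may be large. Chen's relation gives $\|\bx_{s,t}\|\le\|\bx_{s,u}\|+\|\bx_{u,t}\|$, so $\pv\bx$ is subadditive over adjacent intervals, while $\pv\bx^p$ is superadditive.

Define $g_{i\alpha}:=Dg_\alpha\,g_i$ recursively, and set
\[
\chi_{s,t}:=\sum_{1\le|\alpha|\le N}g_\alpha\,\bx^\alpha_{s,t},\qquad \psi_{s,t}:=\mathrm{id}+\chi_{s,t}.
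\]
For a locally integrable function $b$, we say that $y$ \emph{solves $dy=b\,dt+g(y)d\bx$} if the remainder
\[
\cR_{s,t}:=y_t-\psi_{s,t}(y_s)-\int_s^tb
\]
behaves as follows. For $\Delta>0$, $\cR_{t,t+\Delta}=0$. For $\Delta=0$, locally $|\cR_{s,t}|\le\varpi_1(s,t)^\vartheta$ for some control $\varpi_1$. With $b=f(y)$, the first case is the Euler scheme, which for $N=2$ is the scheme of \cite{DHC}. The second case is Davie's formulation of \eqref{RDE}. For $f\in C^1$ its solutions exist locally, are unique, and continue as long as they stay bounded \cite{Davie,FV,RS}. We refer to both cases as \eqref{RDE}.

For a random variable $Z$ write $Z_t=Z\circ\theta_t$. A random point $\ta$ is a \emph{stationary solution} if $t\mapsto\ta_t$ solves \eqref{RDE} almost surely. We put $A=Df(\ta)$ and $k=|f(\ta)|+\|A\|$.

\medskip
$(\mathbf H_f)$ $f\in C^1$, and $\ta$ is a stationary solution such that, for some $\eta_0>0$,
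\[
\E|f(\ta)|+\E\sup_{|h|\le\eta_0}\|Df(\ta+h)\|<\infty.
\]

This follows from the growth and moment conditions of \cite{DHC}. The three assumptions are in force throughout. The next two results are proved in the appendix.

\begin{lemma}\label{euler}
Let $s\le u\le t$, $e=\sigma\pv\bx_{[s,t]}$ and $\Gamma=\psi_{u,t}\circ\psi_{s,u}-\psi_{s,t}$. Then
\[
\|D^j\chi_{s,t}\|_\infty\le C\varrho^{1-j}(e+e^N),\qquad j=0,1,2.
\]
If $e\le1$, then also $\|D^j\Gamma\|_\infty\le C\varrho^{1-j}e^{N+1}$ for $j=0,1$.
\end{lemma}

\begin{proposition}\label{local}
There is $\lambda_0=\lambda_0(p,m,d)>0$ with the following property. Let $\bar y$ solve $d\bar y=\bar b\,dt+g(\bar y)d\bx$ on a compact interval $I$, where $\sigma\pv\bx_I\le\lambda\le\lambda_0$ and $\int_I|\bar b|\le1$. Let $s\le t$ in $I$.
\begin{itemize}
\item[(i)] $|\bar y_t-\bar y_s-\int_s^t\bar b|\le C\varrho\lambda$.
\item[(ii)] Let $y$ solve $dy=b\,dt+g(y)d\bx$ on $I$, and put $h=y-\bar y$. If $\sup_I|h|\le H$ and $\int_I|b-\bar b|\le H$, then
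\[
\Big|h_t-h_s-\int_s^t(b-\bar b)\Big|\le C\lambda H.
\]
\end{itemize}
\end{proposition}

\begin{remark}\label{Lg}
Our stability proof uses $(\mathbf H_g)$ only through Lemma \ref{euler}. For $N=2$ we may therefore take any positive $\sigma\ge L_g$, where $L_g\le\max\{C_g,\|D^2g\|_\infty\}$ and $C_g$ are the constants of \cite{DHC}. Indeed, the bounds in $(\mathbf H_g)$ then hold with $\varrho=\|g\|_\infty/\sigma$, and the proof of the lemma does not use $\varrho\ge1$. If $\varrho<1$, its conclusions also hold with $1$ in place of $\varrho$, because $\|D^2g_i\|_\infty\le\sigma$ and $\|D^2g_{ij}\|_\infty\le4\sigma^2$.

The definition of $C_g$ does not list $\|D^2g\|_\infty$. However, \cite[Proposition 2.2]{DHC}, applied to linear paths on short intervals, entails $\|D^2g\|_\infty\le CC_g$. So nothing is lost wherever that proposition applies.
\end{remark}

\section{Stopping times and clocks}\label{secstop}

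\begin{definition}\label{defclock}
A \emph{clock} is a positive integrable random variable $v\ge k$. The noise term has \emph{strength at most} $\lambda$ if, almost surely and for all $s<t$,
\[
\sigma\pv\bx_{[s,t]}\le\lambda\Big(1+\int_s^tv\Big),\qquad
(\sigma\|\bx_{s,s+\Delta}\|)^N\le\lambda(1+\Delta v_s).
\]
The second condition is void for $\Delta=0$.
\end{definition}

Suppose that $\bx$ is a continuous-time noise or the restriction of one to $\T$. The greedy stopping times \cite{CLL} cut an interval, from left to right, into maximal pieces $J$ with $\pv\bx_J\le\gamma$ in continuous time. Let $N^*(\gamma)$ be the number of pieces of $[0,1]$. Superadditivity gives $N^*(\gamma)\le1+\gamma^{-p}\pv\bx^p_{[0,1]}$.

\begin{lemma}\label{clock}
If $\E N^*(\gamma)<\infty$, there is a random variable $n>0$ such that $\E n=3\E N^*(\gamma)$ and $\pv\bx_{[s,t]}\le2\gamma(1+\int_s^tn)$ for all $s<t$.
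\end{lemma}

\begin{proof}
Let $\Delta=0$. Let $n^u$ be the function on $[u,u+1]$ that equals $1/|J|$ on each greedy piece $J$ of this interval, and put $n_t=3\int_{t-1}^tn_t^u\,du$. This process is stationary, $n\ge3$, and $\E n=3\E\int_0^1n^0_t\,dt=3\E N^*(\gamma)$.

Suppose $\int_s^tn\le1$. Then $t-s\le1/3$ and $3\int_{t-1}^s(\int_s^tn^u)\,du\le1$, so $\int_s^tn^u\le1/2$ for some $u\in[t-1,s]$. Thus $[s,t]$ contains no whole piece of $[u,u+1]$. It is therefore covered by two pieces, and $\pv\bx_{[s,t]}\le2\gamma$. A general interval splits into at most $1+\int_s^tn$ intervals of this kind. For $\Delta>0$, replace $n$ by its continuous-time average over $[0,\Delta]$.
\end{proof}

For $0<\eta\le\eta_0$ put
\[
o:=\sup_{|h|\le\eta}\|Df(\ta+h)-A\|,\qquad\bar v:=v+o.
\]
The variable $o$ is integrable and decreases to $0$ as $\eta\downarrow0$.

\begin{proposition}\label{cell}
There is $\lambda_1=\lambda_1(p,m,d)>0$ such that the following holds if the strength is at most $\lambda\le\lambda_1$. Let $s<t$ with $\int_s^{t^-}\bar v\le1/8$, and let $y$ solve \eqref{RDE} with $|y_s-\ta_s|\le\eta/2$. Then $y$ exists on $[s,t]$. With $h=y-\ta$, $F=f(y)-f(\ta)$ and $M_u=h_u-h_s-\int_s^uF$,
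\begin{equation}\label{cellest}
|h_u-h_s|\le\tfrac13|h_s|\quad(s\le u\le t^-),\qquad
|M_u|\le C\lambda\Big(1+\int_s^u\bar v\Big)|h_s|\quad(s\le u\le t).
\end{equation}
\end{proposition}

\begin{proof}
We may assume $H:=2|h_s|>0$. Suppose that $u\le t^-$ and $|h|\le H$ on $[s,u]$. There $|F|\le\bar vH$, and $\sigma\pv\bx_{[s,u]}\le2\lambda$. Proposition \ref{local} gives $|M_u|\le C\lambda H$, whence $|h_u-h_s|\le(\frac18+C\lambda)H\le\frac13|h_s|$ for small $\lambda_1$. For $\Delta=0$ the claim follows by continuity.

For $\Delta>0$, Lemma \ref{euler} and Definition \ref{defclock} give
\[
|M_{u+\Delta}-M_u|=|\chi_{u,u+\Delta}(y_u)-\chi_{u,u+\Delta}(\ta_u)|\le C\lambda(1+\Delta v_u)|h_u|.
\]
If $u+\Delta\le t^-$, this yields $|h_{u+\Delta}|\le(\frac98+C\lambda)\frac43|h_s|\le H$, and we proceed by induction. For $u=t^-$ it yields the bound on $M_t$.
\end{proof}

\section{Lyapunov stability of continuous and discrete systems}\label{secstab}

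We call $\ta$ \emph{exponentially stable} if there are $\mu>0$ and positive random variables $R,L$ such that, almost surely, every solution with $|y_0-\ta_0|\le R$ exists for all $t\ge0$ and satisfies
\begin{equation}\label{expstab}
|y_t-\ta_t|\le Le^{-\mu t}|y_0-\ta_0|.
\end{equation}
This implies exponential stability in the sense of \cite[Definition 4.3]{DHC}.

Let $w\ge0$ be an integrable random variable. Let $\Phi^B$ be the fundamental matrix of $\dot\xi=(A+B)\xi$, write $\Phi=\Phi^0$, and put
\[
S_t(w):=\sup\big\{\|\Phi^B_{0,t}\|:\ B\text{ measurable},\ \|B_u\|\le w_u\text{ for all }u\big\}.
\]
Every solution of the inclusion $|\dot\xi-A\xi|\le w|\xi|$ solves such a system with $B$ of rank at most one, so $|\xi_t|\le S_t(w)|\xi_0|$. The supremum can be restricted to a countable family of ratios $B/w$, so it is measurable. It is submultiplicative, and $\log S_t(w)\le\int_0^t(\|A\|+w)$. By Kingman's theorem, almost surely
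\begin{equation}\label{Lambda}
\Lambda(w):=\lim_{t\to\infty}\frac1t\log S_t(w)=\inf_{T>0}\frac1T\E\log S_T(w)\in[-\infty,\infty).
\end{equation}
Note that $\Lambda(0)$ is the top Lyapunov exponent of \eqref{lin}. For a clock $v$, the stability radius is
\[
r:=\sup\{\eps\ge0:\Lambda(\eps v)<0\},\qquad\sup\emptyset:=0.
\]
Finally, let $\ell_0=\max_{|h|=1}\langle h,Ah\rangle$, and $\ell_\Delta=(\|I+\Delta A\|-1)/\Delta$ for $\Delta>0$. Then $|\ell_\Delta|\le\|A\|$ and $\ell_\Delta\le\ell_0+\frac\Delta2\|A\|^2$.

\begin{proposition}\label{radius}
\begin{itemize}
\item[(a)] $-\E\ell_\Delta/\E v\le r\le1$.
\item[(b)] If the $w_j$ are integrable and $w_j\downarrow0$, then $\Lambda(w+w_j)\downarrow\Lambda(w)$.
\item[(c)] $\Lambda(\eps v)<0$ if and only if $\eps<r$, and $\Lambda(\eps v)>0$ if $\eps>r$. In particular, $r>0$ if and only if $\Lambda(0)<0$.
\end{itemize}
\end{proposition}

\begin{proof}
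(a) We have $\log S_t(w)\le\int_0^t(\ell_\Delta+w)$, which gives the lower bound. The choice $B=-A$ shows $\Lambda(v)\ge0$.

(b) Split a perturbation bounded by $w+w'$ into parts bounded by $w$ and $w'$, and expand in powers of the second part. This gives
\begin{equation}\label{dyson}
S_T(w+w')\le S_T(w)+e^{\int_0^T(\|A\|+w)}\big(e^{\int_0^Tw'}-1\big).
\end{equation}
Hence $\E\log S_T(w+w_j)\downarrow\E\log S_T(w)$ by monotone convergence. Now take the infimum in \eqref{Lambda}.

(c) The first claim follows from (b) and monotonicity. In particular $\Lambda(rv)\ge0$. Let $\eps>r$ and $\|B\|\le rv$. For $\Delta=0$, add $(\eps-r)vI$ to $B$. For $\Delta>0$, multiply $I+\Delta(A+B)$, whose norm is at most $1+2\Delta v$, by $1+(\eps-r)\Delta v/(1+2\Delta v)$. In both cases the new perturbation is bounded by $\eps v$, and the fundamental matrix is multiplied by a scalar that does not depend on $B$ and has a positive growth rate.
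\end{proof}

This proves Theorem \ref{main}(i). Part (ii) is the next theorem.

\begin{theorem}\label{stable}
There is $K_1=K_1(p,m,d)\ge1$ such that, if the noise term has strength at most $\lambda<r/K_1$, then $\ta$ is exponentially stable. Every rate $0<\mu<-\Lambda(K_1\lambda v)$ is admissible in \eqref{expstab}.
\end{theorem}

\begin{proof}
Since $r\le1$, taking $K_1$ large makes $\lambda$ as small as needed. Fix $\mu$. By Proposition \ref{radius} we can choose $\eta$ so that $w:=K_1\lambda v+3o$ satisfies $\Lambda(w)<-\mu$. Then $S_t(w)\le L_0e^{-\mu t}$ for all $t\ge0$, with a finite random $L_0\ge1$.

Let $\tau_0=0$, and let $\tau_{i+1}$ be the first time $t$ with $\int_{\tau_i}^t\bar v\ge1/8$. These times are finite and tend to infinity. Consider one interval $[s,t]=[\tau_i,\tau_{i+1}]$, put $\nu=\int_s^t\bar v\ge1/8$, and assume $|h_s|\le\eta/2$. Proposition \ref{cell} applies and gives $|M_t|\le C\lambda\nu|h_s|$. Define
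\[
\xi_u:=h_s+\int_s^uF+\frac{M_t}{\nu}\int_s^u\bar v,\qquad u\in[s,t].
\]
Then $\xi_s=h_s$ and $\xi_t=h_t$. For $u\le t^-$, \eqref{cellest} gives $|\xi_u-h_u|\le C\lambda|h_s|$, and therefore
\[
|\xi_u|\ge\tfrac12|h_s|,\qquad |h_u|\le\tfrac43|h_s|\le3|\xi_u|.
\]
For almost all such $u$,
\[
\dot\xi_u-A_u\xi_u=(F_u-A_uh_u)+A_u(h_u-\xi_u)+\bar v_uM_t/\nu.
\]
Since $|F_u-A_uh_u|\le o_u|h_u|$ and $\|A\|\le v$, we obtain, for $K_1$ large,
\[
|\dot\xi_u-A_u\xi_u|\le\big(\tfrac43o_u+C\lambda\bar v_u\big)|h_s|\le w_u|\xi_u|.
\]

Now let $|h_0|\le\eta/(2L_0)$. If the construction is possible up to $\tau_i$, its pieces join into a solution of the inclusion with weight $w$. Hence $|h_{\tau_i}|=|\xi_{\tau_i}|\le L_0|h_0|\le\eta/2$, and the construction continues to $\tau_{i+1}$. By induction $y$ is global, and $|h_t|\le3|\xi_t|\le3L_0e^{-\mu t}|h_0|$ for all $t\ge0$.
\end{proof}

By \eqref{Lambda} and \eqref{dyson}, Theorem \ref{stable} applies as soon as, for some $T>0$,
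\[
\E\log\Big(\|\Phi_{0,T}\|+e^{\int_0^T\|A\|}\big(e^{K_1\lambda\int_0^Tv}-1\big)\Big)<0.
\]
This is an explicit test, which can be evaluated as a time average along one trajectory. Whenever $\Lambda(0)<0$, it holds for some $T$ and all small $\lambda$. Using $\ell_\Delta$ instead gives criteria of the type found in \cite{DHC}.

\begin{corollary}\label{lognorm}
There is $K'=K'(p,m,d)$ with the following property. In the setting of Lemma \ref{clock}, assume $\E\|\bx_{0,\Delta}\|^N<\infty$ and
\[
-\E\ell_\Delta>K'\sigma\gamma\,\big(\E|f(\ta)|+\E\|Df(\ta)\|+\E N^*(\gamma)\big).
\]
Then $\ta$ is exponentially stable.
\end{corollary}

\begin{proof}
Put $\lambda=2\sigma\gamma$. As $|\ell_\Delta|\le k$, we have $\lambda\le1/2$ if $K'\ge4$. For $\Delta=0$ take $v=k+n$. The strength is at most $\lambda$, and $\Lambda(K_1\lambda v)\le\E\ell_0+K_1\lambda\E v<0$.

For $\Delta>0$ let $e=\sigma\|\bx_{0,\Delta}\|$ and $v=k+n+e^N\mathbf 1_{\{e>1\}}/(\lambda\Delta)$. Again the strength is at most $\lambda$. On $\{e>1\}$, the bound $e\le\lambda(1+\Delta n)$ gives $1+\log(K_1e^N)\le Ce\le C\lambda\Delta n$. Using $\log x\le x-1$, and $\log(x+y)\le x+\log y$ for $x\ge0$ and $y\ge1$, we get
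\[
\Lambda(K_1\lambda v)\le\frac1\Delta\E\log(1+\Delta\ell_\Delta+K_1\lambda\Delta v)\le\E\ell_\Delta+C\lambda\E(k+n)<0.\qedhere
\]
\end{proof}

For $\Delta=0$ this is the criterion of \cite[Theorem 4.5]{DHC}, up to constants and Remark \ref{Lg}. For $\Delta>0$ it is the counterpart of \cite[Theorem 5.5]{DHC}, with averages along $\ta$ in place of the global Lipschitz constant.

\subsection*{Special case: vanishing noise}

The stationary solution, and with it $r$, usually changes with $g$. The following consequence takes this into account.

\begin{corollary}\label{small}
Let $\dot y=f(y)$ have a global forward flow $\varphi_t$, and fix a continuous-time noise with $\E\pv\bx^p_{[0,1]}<\infty$. Let $\ta^j$ be stationary solutions for diffusions $g^j$ and step sizes $\Delta_j\ge0$, satisfying our assumptions with $\varrho=1$, $\sigma_j\to0$ and $\Delta_j\to0$. Assume that the variables $k^j=|f(\ta^j)|+\|Df(\ta^j)\|$ are uniformly integrable and that the laws of $\ta^j$ converge weakly to $\pi$. If
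\[
\int\log\|D\varphi_T\|\,d\pi<0\qquad\text{for some }T>0,
\]
then $\ta^j$ is exponentially stable for all large $j$.
\end{corollary}

\begin{proof}
Take $n$ from Lemma \ref{clock} with $\gamma=1$, and let $v^j=k^j+n+\|\bx_{0,\Delta_j}\|^p/\Delta_j$, omitting the last term if $\Delta_j=0$. These clocks are bounded in $L^1$ by superadditivity, and the strength is at most $2\sigma_j$ for large $j$. Choose grid times $T_j\to T$. Cut $[0,T_j]$ each time $\int v^j$ has grown by $1/8$. Apply Proposition \ref{local}(i) to each piece without its last step, and Lemma \ref{euler} to that step. This gives
\[
\sup_{0\le t\le T_j}\Big|\ta^j_t-\ta^j_0-\int_0^tf(\ta^j)\Big|\le C\sigma_j\Big(1+\int_0^{T_j}v^j\Big)\to0\quad\text{in probability}.
\]
By tightness and Gronwall's lemma, $\sup_{t\le T_j}|\ta^j_t-\varphi_t(\ta^j_0)|\to0$ in probability. Put $w^j=2K_1\sigma_jv^j$. By \eqref{dyson}, $S_{T_j}(w^j)$ converges in law to $\|D\varphi_T\|$ under $\pi$. Its logarithm is bounded above by the uniformly integrable variables $\int_0^{T_j}(k^j+w^j)$. Fatou's lemma gives $\limsup_j\E\log S_{T_j}(w^j)<0$, so Theorem \ref{stable} applies.
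\end{proof}

The condition on $\pi$ holds whenever $\pi$ is carried by finitely many equilibria whose Jacobians have spectrum in the open left half-plane. Nothing is required of the symmetric parts of these Jacobians.

\section{Optimality of the criterion}\label{secopt}

\subsection{Instability above the stability radius}

Rescaling $y$ by $\varrho$ and dilating $\bx$ by $\sigma$ preserves $A$, the clock and the strength. So we assume $\sigma=\varrho=1$ in the proofs of this subsection. The sine of a vector is taken componentwise.

Let $\Psi_{s,t}$ be the derivative at $\ta_s$ of the solution map $y_s\mapsto y_t$ of \eqref{RDE}. For a locally integrable matrix function $B$, let $\Psi^B$ be the fundamental matrix of
\begin{equation}\label{voc}
\zeta_t=\Psi_{s,t}\zeta_s+\int_s^t\Psi_{u+\Delta,t}B_u\zeta_u\,du.
\end{equation}
For $\Delta>0$ this means $\Psi^B_{t,t+\Delta}=\Psi_{t,t+\Delta}+\Delta B_t$. For $\Delta=0$ we need the following lemma, proved in the appendix.

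\begin{lemma}\label{diff}
Let $\Delta=0$. The derivative $\Psi$ exists, and $\Psi^B$ is the derivative along $\ta$ of the solution map of
\begin{equation}\label{pert}
dy=\big[f(y)+B_t\sin(y-\ta_t)\big]dt+g(y)\,d\bx.
\end{equation}
\end{lemma}

\begin{theorem}\label{unstable}
There is $K_2=K_2(p,m,d)\ge1$ with the following property. Let $r<\eps\le2$, and let the noise term have strength at most $\lambda\le\eps/K_2$. On an ergodic extension of $(\Omega,\theta)$ there are $\hat g$ and $\hat\bx$, obtained from $g$ and $\bx$ by adding $2d^2+d$ components, such that:
\begin{itemize}
\item[(a)] $(\mathbf H_X)$ and $(\mathbf H_g)$ hold with the same $p,\sigma,\varrho$, and the strength relative to $v$ is at most $K_2\eps$;
\item[(b)] $\ta$ is a stationary solution of $dy=f(y)dt+\hat g(y)d\hat\bx$, and the linearization of this system along $\ta$ has a positive top Lyapunov exponent. In particular, \eqref{expstab} fails almost surely.
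\end{itemize}
\end{theorem}

Theorem \ref{main}(iii) follows with $\eps=2r$ and $K=\max\{K_1,2K_2\}$.

\begin{proof}
Divide \eqref{cellest} by $|h_s|$ and let $h_s\to0$, then $\eta\to0$. Whenever $\int_s^{t^-}v<1/8$, this gives
\begin{equation}\label{Psi}
\|\Psi_{s,u}-I\|\le\tfrac13\ \ (u\le t^-),\qquad
\Big\|\Psi_{s,u}-I-\int_s^uA\Psi_{s,\cdot}\Big\|\le C\lambda\Big(1+\int_s^uv\Big)\ \ (u\le t).
\end{equation}

\emph{Step 1: transfer from $\Phi$ to $\Psi$.} We claim that, for a constant $C_1\ge1$ and every $T$,
\begin{equation}\label{transfer}
\sup\{\|\Psi^B_{0,T}\|:\|B\|\le C_1\eps v\}\ge\tfrac12S_T(\eps v).
\end{equation}
Let $\xi$ satisfy $|\dot\xi-A\xi|\le\eps v|\xi|$ and $\xi_T\ne0$. Starting from $0$, form consecutive intervals $[s,t]$, where $t$ is the first time with $\nu:=\int_s^tv\ge1/32$. By \eqref{Psi}, the difference $D_u=\xi_u-\Psi_{s,u}\xi_s$ satisfies
\[
|D_u|\le\int_s^uv\,(|D|+\eps|\xi|)+C\lambda\Big(1+\int_s^uv\Big)|\xi_s|.
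\]
Gronwall's lemma gives $|D_u|\le C\eps|\xi_s|$ for $u\le t^-$, and then $|D_t|\le C\eps\nu|\xi_s|$. We now construct $\zeta$ with $\zeta_s=\xi_s$ and $\zeta_t=\xi_t$ which solves \eqref{voc} with a forcing $b_u$ in place of $B_u\zeta_u$.

Suppose $\nu\le1/16$. Then $|\xi_t-\xi_s|\le(e^{3/16}-1)|\xi_s|\le\frac14|\xi_s|$, and $\|\Psi_{s,u}-I\|\le\frac13$ on all of $[s,t]$. So $c:=\Psi_{s,t}^{-1}D_t$ satisfies $|c|\le\frac32(\frac14+\frac13)|\xi_s|=\frac78|\xi_s|$. Take
\[
\zeta_u=\Psi_{s,u}\Big(\xi_s+\frac c\nu\int_s^uv\Big),\qquad b_u=\frac{v_u}{\nu}\Psi_{s,u+\Delta}\,c.
\]
Suppose instead $\nu>1/16$. Then $\Delta>0$ and $\Delta v_{t^-}\ge\nu/2$. Take $b_u=0$ for $u<t^-$ and $b_{t^-}=D_t/\Delta$.

In both cases $|\zeta_u|\ge|\xi_s|/12$ and $|b_u|\le C\eps v_u|\xi_s|$ for $u\le t^-$. Hence $B_u=b_u\zeta_u^{\top}/|\zeta_u|^2$ is bounded by $C_1\eps v_u$. On the last, incomplete interval $[s,T]$ take $B=0$. Then $|\zeta_T|\ge\frac23|\xi_s|\ge\frac12|\xi_T|$, which proves \eqref{transfer}.

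\medskip
\emph{Step 2: a stationary perturbation.} We use the Krylov--Bogolyubov argument familiar from semi-uniform ergodic theorems; compare \cite{Cao}. Let $\mathcal U$ be the unit ball of $L^\infty(\T;\R^{d\times d})$ with the weak$^*$ topology. It is compact and metrizable, and the shift acts continuously on it \cite{CK}. Let $\Theta$ be the product shift on $\Omega\times\mathcal U$, and put
\[
Z_t(\omega,\beta)=\log\|\Psi^B_{0,t}\|,\qquad B_u=C_1\eps v_u\beta_u.
\]
This family is subadditive over $\Theta$. By \eqref{voc} and the Arzel\`a--Ascoli theorem, $\Psi^B_{0,t}$ is continuous in $\beta$. By \eqref{Psi} and Gronwall's lemma, each interval of Step 1 contributes a factor at most $C(1+\nu)$ to its norm. Thus $Z_t\le C(1+\int_0^tv)$.

Proposition \ref{radius} gives $\Lambda:=\Lambda(\eps v)>0$. By \eqref{Lambda} and \eqref{transfer}, we can choose $\beta^T(\omega)$ measurably from a countable dense set so that $\E Z_T(\cdot,\beta^T)\ge T\Lambda-2$. Let $\pi_T$ be the average over $s\in[0,T)$ of the laws of $\Theta_s(\omega,\beta^T(\omega))$. Its first marginal is $\bP$. Probability measures with this marginal form a sequentially compact set for convergence against functions that are continuous in $\beta$ and dominated by an integrable function of $\omega$ \cite[Section 1.5]{Arnold}. So a subsequence of $\pi_T$, $T\to\infty$, converges to a $\Theta$-invariant measure $\pi$.

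Fix $t>0$. Cut $[0,T]$ into blocks of length $t$ and two end pieces, and average over the position of the first cut. Subadditivity gives
\[
Z_T\le\frac1t\int_0^{T-t}Z_t\circ\Theta_s\,ds+C\Big(1+\int_0^tv+\int_{T-t}^Tv\Big).
\]
It follows that $\int\max\{Z_t,-j\}\,d\pi\ge t\Lambda$ for every $j$, and so $\int Z_t\,d\pi\ge t\Lambda$. By Kingman's theorem, $\int\lim_tZ_t/t\,d\pi\ge\Lambda$. Almost every ergodic component of $\pi$ has first marginal $\bP$, because $\bP$ is ergodic. We choose such a component on which $\lim_tZ_t/t>0$. This is the required extension.

\medskip
\emph{Step 3: realization by noise.} Add to $g$ the vector fields
\[
e_j,\qquad\sin(y^j)e_i,\qquad\cos(y^j)e_i,\qquad1\le i,j\le d,
\]
where $(e_i)$ is the standard basis. They satisfy $(\mathbf H_g)$ with $\sigma=\varrho=1$. For a matrix $G$, the field $U_G(y)=G\sin(y-\ta_t)$ is a linear combination of them, with coefficients $z_t(G)$ of size at most $C\|G\|$. Moreover, $U_G(\ta_t)=0$ and $DU_G(\ta_t)=G$.

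For $\Delta=0$, let the new components of the noise have derivative $z_t(B_t)$, and let $\hat\bx$ be their Young pairing with $\bx$ \cite[Section 9.4]{FV}. The new components have bounded variation, so the extended equation is \eqref{pert}. Lemma \ref{diff} and Step 2 give (b). Put $l(s,t)=\int_s^t|z_u(B_u)|\,du$.

For $\Delta>0$, put $\hat\bx_{t,t+\Delta}=\bz_t\otimes\bx_{t,t+\Delta}$, where $\bz_t$ is a group-like element in the new letters. We choose it so that $\ta$ remains a solution and the Jacobian of the step increases by $\Delta B_t$. Let $c_0>0$ be a small constant.

If $\eps\Delta v_t\le c_0$, take $\bz_t=\exp z_t(G)$. Let $\psi^{(i)}$ be $\psi_{t,t+\Delta}$ truncated at words of length $i$. The step map changes by $\sum_{j=1}^N\frac1{j!}(U_G\cdot\nabla)^j\psi^{(N-j)}$. This vanishes at $\ta_t$, where its derivative is
\[
P(G)=\sum_{j=1}^N\frac1{j!}D\psi^{(N-j)}(\ta_t)\,G^j.
\]
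Here $\|\bx_{t,t+\Delta}\|\le2/K_2+c_0$ and $\|\Delta B_t\|\le C_1c_0$. For small $c_0$ and large $K_2$, the map $G\mapsto P(G)-G$ is $\frac12$-Lipschitz on the ball of radius $2C_1c_0$. By the contraction principle, $P(G)=\Delta B_t$ has a measurable solution with $\|G\|\le2\|\Delta B_t\|$.

If $\eps\Delta v_t>c_0$, note that bracketing $\phi(y^j)e_i$ with $e_j$ a total of $N-1$ times gives $\phi^{(N-1)}(y^j)e_i$. Hence $U_{\Delta B_t}$ is the vector field of a homogeneous Lie polynomial $Y$ of degree $N$ in the new letters, with $|Y|\le C\|\Delta B_t\|$. Take $\bz_t=\exp Y=1+Y$. Then $\hat\bx_{t,t+\Delta}=\bx_{t,t+\Delta}+Y$, and the step map changes by exactly $U_{\Delta B_t}$.

This proves (b) for the scheme. In both cases $\|\bz_t\|+\|\bz_t\|^N\le C\eps\Delta v_t$, which gives the one-step bound of Definition \ref{defclock} with constant $C\eps$. Put $l(s,t)=\sum_{s\le u<t}\|\bz_u\|$.

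For both time sets, $l(s,t)\le C\eps\int_s^tv$, and we show in the appendix that
\begin{equation}\label{pair}
\pv{\hat\bx}_{[s,t]}\le C\big(\pv\bx_{[s,t]}+l(s,t)\big).
\end{equation}
This proves (a).
\end{proof}

\subsection{The Lyapunov exponent does not determine the threshold}

For $\Delta=0$ and $\Lambda(0)<0$, Proposition \ref{radius} and the choice $B=\eps vI$ give
\[
-\E\ell_0\le r\,\E v\le-\Lambda(0).
\]
For $d=1$ the two bounds coincide. In general the lower bound leads to Corollary \ref{lognorm}, while the upper bound leads to no valid criterion, as we now show.

\begin{proof}[Proof of Theorem \ref{counter}]
Write $y=(u,z)\in\R\times\R^2$ and $\phi(u)=\sin(\pi u/2)$. Let $\kappa$ be smooth, compactly supported and equal to $1$ on $[0,1]$. Define
\[
f(y)=\big(u,\,2\phi(u)z_1,\,-2\phi(u)z_2\big)-|y|^2y,\qquad g_1=(1,0,0),\qquad g_2=\kappa(|z|^2)(0,-z_2,z_1).
\]
Then $\langle y,f(y)\rangle\le2|y|^2-|y|^4$, the component of $f(y)$ orthogonal to $y$ has norm at most $2|y|$, and $f$ and $Df$ grow polynomially.

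On the invariant axis $z=0$ the equation is $du=(u-u^3)dt+\eps\,dW^1$. By \cite{CF} it has a stationary solution $b_t$, measurable with respect to the past of $W^1$, whose law has density proportional to $\exp(-(1-u^2)^2/(2\eps^2))$. All its moments stay bounded as $\eps\to0$, and Laplace's method gives
\begin{equation}\label{laplace}
\E\big[(1+|b|)\,|1-b^2|\big]=O(\eps).
\end{equation}
Put $\ta^\eps=(b,0,0)$. Then
\[
A=\operatorname{diag}\big(1-3b^2,\ 2\phi(b)-b^2,\ -2\phi(b)-b^2\big).
\]
By symmetry $\E\phi(b)=0$, so $\Lambda(0)=\max\{1-3\E b^2,-\E b^2\}\to-1$.

Fix $\eta\in(0,1]$, start $y$ at $(b_0,1/i,0)$ with an integer $i>1/\eta$, and let $\tau$ be the first time at which $|y-\ta^\eps|=\eta$. We show that $\tau<\infty$ almost surely if $\eta$ and $\eps$ are below absolute constants. Letting $i\to\infty$ then proves instability. Before $\tau$ the noise rotates $z$, so $\log|z|$ has a locally bounded derivative and $z$ does not vanish.

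For $j=1,2$ put
\[
\delta_j=\frac{\eps^2}{4j},\qquad V_j=\tfrac12\log(z_1^2+\delta_jz_2^2),\qquad
q_j=\frac{\delta_jz_2^2}{z_1^2+\delta_jz_2^2}=\frac1{1+jY},\qquad Y=\frac{4z_1^2}{\eps^2z_2^2}\in[0,\infty].
\]
The second derivative of $V_j$ in the polar angle is $(1-\delta_j)(2q_j-1)(1-q_j+q_j/\delta_j)$. Hence the It\^o drift of $V_j(z_t)$ is
\[
-|y|^2+2(1-2q_j)\big(\phi(u)-jq_j\big)+O(\eps^2)=-|y|^2+2H_j+O(|1-u|+\eps^2),
\]
where $H_1=Y(Y-1)/(1+Y)^2$ and $H_2=(2Y-1)^2/(2Y+1)^2$. We have
\[
1-H_2=\frac{8Y}{(1+2Y)^2},\qquad H_2-H_1=\frac{1-Y+4Y^3}{(1+Y)^2(1+2Y)^2}.
\]
Since $1-Y+4Y^3>0$ on $[0,\infty)$, there is an absolute constant $c$ with $1-H_2\le c(H_2-H_1)$. Put $V^+=(1+c)V_2-cV_1$ and $V^-(z_1,z_2)=V^+(z_2,z_1)$. Exchanging $z_1$ and $z_2$ reverses the sign of $\phi$, so the drift of $V^\pm$ is $2-|y|^2+E^\pm$, where
\[
|E^\pm|\le C,\qquad E^\pm\ge-C(|1\mp u|+\eps^2).
\]
Also $|V^\pm-\log|z||\le C\log(1/\eps)$.

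Now let $V=\frac{1+b}2V^++\frac{1-b}2V^-$. As $W^1$ and $W^2$ are independent, its drift is
\[
2-|y|^2+\frac{1+b}2E^++\frac{1-b}2E^-+\frac{b-b^3}2(V^+-V^-).
\]
We have $|u-b|\le\eta$ and $|y|\le|b|+\eta$. If $1\pm b$ is negative, then $|1\pm b|\le|1-b^2|$. So the drift is at least
\[
1-C(1+|b|)\big(\eta+\eps^2+|1-b^2|\log(1/\eps)\big).
\]
By \eqref{laplace}, this has mean at least $1/2$ for small $\eta$ and $\eps$. The martingale part of $V_{t\wedge\tau}$ has quadratic variation at most $C_\eps\int_0^t(1+b^2)=O(t)$, so it is $o(t)$ almost surely. By Birkhoff's theorem, $V_t\to\infty$ almost surely on $\{\tau=\infty\}$. But on this event $V_t\le C(1+|b_t|)\log(1/\eps)$, and $b$ visits $[-2,2]$ at arbitrarily large times. Hence $\bP(\tau=\infty)=0$.
\end{proof}

In this example the limit law $\pi$ of Corollary \ref{small} is carried by the two saddles $(\pm1,0,0)$. Their expansions cancel in \eqref{lin}, because each saddle contracts the direction that the other expands. Arbitrarily weak noise destroys this cancellation.

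\section{Appendix}

\subsection{The sewing inequality}

Write $\delta Q_{s,u,t}=Q_{s,t}-Q_{s,u}-Q_{u,t}$. Let $\varpi$ be superadditive, and suppose $|\delta Q_{s,u,t}|\le c\,\varpi(s,t)^\vartheta$ for all $s\le u\le t$ in an interval. Then for every partition $(t_i)$ of $[s,t]$,
\begin{equation}\label{sew}
\Big|Q_{s,t}-\sum_iQ_{t_i,t_{i+1}}\Big|\le Cc\,\varpi(s,t)^\vartheta.
\end{equation}
This is Young's argument. A partition with $j$ interior points has one with $\varpi(t_{i-1},t_{i+1})\le2\varpi(s,t)/j$. Remove it, repeat, and use $\sum j^{-\vartheta}<\infty$. For the remainder of a solution, the sum in \eqref{sew} vanishes on the full grid if $\Delta>0$, and tends to zero with the mesh if $\Delta=0$.

\subsection{Proofs}

\begin{proof}[Proof of Lemma \ref{euler}]
By rescaling we may assume $\sigma=\varrho=1$. Then $g_\alpha$ is bounded by $C$ in $C_b^{N+2-|\alpha|}$, which gives the bounds on $\chi$.

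Let $e\le1$. For $\tau\in[0,1]$ put $\psi^\tau=\mathrm{id}+\sum_\alpha\tau^{|\alpha|}g_\alpha\bx^\alpha_{s,u}$. For a nonempty word $\alpha$ and $n=N-|\alpha|$, put
\[
E_\alpha(\tau,y)=g_\alpha(\psi^\tau(y))-\sum_{0\le|\alpha'|\le n}\tau^{|\alpha'|}g_{\alpha'\alpha}(y)\,\bx^{\alpha'}_{s,u}.
\]
Chen's relation gives $\Gamma=\sum_\alpha E_\alpha(1,\cdot)\,\bx^\alpha_{u,t}$. So it suffices to bound $E_\alpha(1,\cdot)$ by $Ce^{n+1}$ in $C^1_b$.

For $i\ge1$, $\partial_\tau^i\psi^\tau$ and $\partial^i_\tau D\psi^\tau$ are bounded by $Ce^i$. As $g_\alpha\in C_b^{n+2}$, both $\partial_\tau^{n+1}E_\alpha$ and $\partial_\tau^{n+1}D_yE_\alpha$ are bounded by $Ce^{n+1}$. By Taylor's formula, it remains to check that $E_\alpha(\tau,y)=O(\tau^{n+1})$ for each $y$. The lower Taylor coefficients then vanish identically in $y$, and so do their $y$-derivatives.

For $n\le1$ this is immediate, which covers $N\le2$. For $N\ge3$, Chow's theorem \cite[Chapter 7]{FV} says that $\bx_{s,u}$ is the truncated signature of a piecewise linear path $X$. Let $Y^\tau$ be the endpoint of the solution of $dY=\tau g(Y)dX$ started at $y$. Iterating the chain rule gives
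\[
Y^\tau=\psi^\tau(y)+O(\tau^{N+1}),\qquad
g_\alpha(Y^\tau)=\sum_{|\alpha'|\le n}\tau^{|\alpha'|}g_{\alpha'\alpha}(y)\,\bx^{\alpha'}_{s,u}+O(\tau^{n+1}),
\]
which proves the claim.
\end{proof}

\begin{proof}[Proof of Proposition \ref{local}]
We may assume $\lambda,H>0$. Put
\[
\varpi(s,t)=\Big(\frac{\sigma\pv\bx_{[s,t]}}{\lambda}\Big)^p+\int_s^t\Big(|\bar b|+\frac{|b-\bar b|}H\Big)\le3,
\]
with $b=\bar b$ in (i). Let $\|Q\|_*$ be the least constant such that $|Q|\le\|Q\|_*\varpi^\vartheta$. To make this finite for the remainders, we first add $\kappa(\varpi_1(s,t)+t-s)$ to $\varpi$, where $\varpi_1$ serves for both solutions (and is zero if $\Delta>0$). We let $\kappa\downarrow0$ at the end. Below, $\varpi$ stands for $\varpi(s,t)$.

(i) The definitions give
\begin{equation}\label{deltaR}
\delta\bar\cR_{s,u,t}=\chi_{u,t}(\bar y_u)-\chi_{u,t}(\bar y_u-\bar e)+\Gamma(\bar y_s),\qquad
\bar e:=\bar y_u-\psi_{s,u}(\bar y_s)=\int_s^u\bar b+\bar\cR_{s,u}.
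\end{equation}
By Lemma \ref{euler}, and because $\vartheta\le1+1/p$,
\[
|\delta\bar\cR|\le C\lambda\varpi^{1/p}\big(\varpi+\|\bar\cR\|_*\varpi^\vartheta\big)+C\varrho\lambda\varpi^\vartheta\le C\lambda(\varrho+\|\bar\cR\|_*)\varpi^\vartheta.
\]
For small $\lambda_0$, \eqref{sew} gives $\|\bar\cR\|_*\le C\lambda\varrho$. With $\|\chi_{s,t}\|_\infty\le C\varrho\lambda$ this proves (i). It also shows $|\bar e|\le C\varrho\varpi$.

(ii) Let $Q=\cR-\bar\cR$, define $e$ for $y$ as in \eqref{deltaR}, and subtract the two identities. Write $\chi(y_u)-\chi(y_u-e)=\int_0^1D\chi(y_u-\tau e)e\,d\tau$, and likewise for $\bar y$. The arguments of $D\chi$ differ by a convex combination of $h_u$ and $\psi_{s,u}(y_s)-\psi_{s,u}(\bar y_s)$, hence by at most $CH$. Also $|e-\bar e|\le H\varpi+\|Q\|_*\varpi^\vartheta$. Therefore
\[
|\delta Q|\le\|D\chi_{u,t}\|_\infty|e-\bar e|+CH\|D^2\chi_{u,t}\|_\infty|\bar e|+H\|D\Gamma\|_\infty
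\le C\lambda(H+\|Q\|_*)\varpi^\vartheta,
\]
where the powers of $\varrho$ cancel in the middle term. By \eqref{sew},
\begin{equation}\label{Q}
\|Q\|_*\le C\lambda H.
\end{equation}
Since $|\chi_{s,t}(y_s)-\chi_{s,t}(\bar y_s)|\le C\lambda H$, (ii) follows.
\end{proof}

\begin{proof}[Proof of Lemma \ref{diff}]
By the chain rule it suffices to consider a short interval $I$, starting at $s_0$, on which $\lambda:=\pv\bx_I$ and $\int_I(\bar v+\|B\|)$ are small. Let $y$ solve \eqref{pert}, with $h=y-\ta$ small at $s_0$. The proof of Proposition \ref{cell} gives $|h-h_{s_0}|\le|h_{s_0}|/3$ on $I$. Moreover, \eqref{Q} holds with $H=2|h_{s_0}|$ and a control $\varpi$ that does not depend on $y$. So the paths $h/|h_{s_0}|$ are equicontinuous. Each of their limit points $\xi$ as $h_{s_0}\to0$ satisfies
\begin{equation}\label{var}
Q_{s,t}:=\xi_t-D\psi_{s,t}(\ta_s)\xi_s-\int_s^t(A+B)\xi=O(\varpi(s,t)^\vartheta).
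\end{equation}

For any solution of the linear problem \eqref{var}, with any control,
\begin{align*}
\delta Q_{s,u,t}={}&D\chi_{u,t}(\ta_u)\big(\xi_u-D\psi_{s,u}(\ta_s)\xi_s\big)\\
&+\big[D\chi_{u,t}(\ta_u)-D\chi_{u,t}(\psi_{s,u}(\ta_s))\big]D\psi_{s,u}(\ta_s)\xi_s+D\Gamma(\ta_s)\xi_s.
\end{align*}
These three terms obey the bounds in the proof of Proposition \ref{local}(ii), with $H=\sup_I|\xi|$. Hence $|\xi_t-\xi_{s_0}-\int_{s_0}^t(A+B)\xi|\le C\lambda H$, and $\xi_{s_0}=0$ forces $\xi=0$. Each limit point is therefore given by one fixed linear map applied to its initial value. This proves differentiability. For $B=0$ we also get $\|\Psi_t-I\|\le1/3$, where $\Psi_t=\Psi_{s_0,t}$.

Finally, let $\dot c=\Psi^{-1}B\Psi c$, and let $Q^0$ be the remainder of $\Psi$ in \eqref{var} with $B=0$. The remainder of $\xi=\Psi c$ is
\[
Q^0_{s,t}c_s+\int_s^t(\Psi_t-\Psi_u)\dot c_u\,du-\int_s^tA_u\Psi_u(c_u-c_s)\,du.
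\]
This is $O(\varpi^\vartheta)$ for a suitable control, since $\Psi$ has finite $p$-variation and $c$ has bounded variation. So the solutions of \eqref{var} are those of \eqref{voc}.
\end{proof}

\begin{proof}[Proof of \eqref{pair}]
By dilation assume $\pv\bx_{[s,t]}+l(s,t)=1$. On subintervals put $\varpi=\pv\bx^p+l\le1$. We show by induction on $|\alpha|$ that $|\hat\bx^\alpha|\le C\varpi$ if $\alpha$ contains a new letter. This is clear for $|\alpha|=1$. For longer words, Chen's relation and the induction hypothesis give $|\delta\hat\bx^\alpha|\le C\varpi^{1+1/p}\le C\varpi^\vartheta$. The partition sums of $\hat\bx^\alpha$ are at most $l$ on the full grid if $\Delta>0$, and tend to zero for the Young pairing. So \eqref{sew} completes the induction. As $|\alpha|\le p$, we obtain $|\hat\bx^\alpha|\le C\varpi^{|\alpha|/p}$ for all words, and \eqref{pair} follows from superadditivity.
\end{proof}

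\end{document}
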